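\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intO}{\int_\Omega}

\title{A short proof of the Fredholm-type theorem for $(p,q)$-Laplace equations with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bobkov and Tanaka on the solvability, for every source $f$, of the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f$, where $p>q>1$ and $\alpha$ may be any eigenvalue of the $p$-Laplacian. We apply the Borsuk--Ulam theorem to pseudo-gradient trajectories that are allowed to jump finitely many times to the antipodal point. The argument is the same for all parameters, and it needs no variational eigenvalues, minimax levels, or approximation of $\alpha$. It also replaces the two sign assumptions of the original theorem by a single nonvanishing assumption.
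\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

This note is concerned with the Dirichlet problem
\begin{equation}\label{eq:D}
\tag{$D_{\alpha,\beta,f}$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $1<q<p<+\infty$, $\alpha,\beta\in\R$, $\Delta_r u=\operatorname{div}(|\nabla u|^{r-2}\nabla u)$, and $\Omega\subset\R^N$, $N\ge1$, is a bounded domain whose boundary may be irregular. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and equip $\W:=\W(\Omega)$ with the norm $\|\nabla u\|_p$. The source $f$ lies in the dual space $W^{-1,p'}(\Omega)$, and solutions are understood in the weak sense.

Large solutions of \eqref{eq:D} are governed by the eigenvalue problem
\begin{equation}\label{eq:EP}
-\Delta_p u=\alpha|u|^{p-2}u,\qquad u\in\W.
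\end{equation}
Let $ES(p;\alpha)$ be the set of all solutions of \eqref{eq:EP}, including zero. The known results on the solvability of \eqref{eq:D} for arbitrary $f$ fall into two groups.
\begin{itemize}
\item[1.] \textit{Nonresonance}, that is, $ES(p;\alpha)=\{0\}$. Here a solution exists by the nonlinear Fredholm alternative in the monograph of Fu\v{c}\'ik, Ne\v{c}as, Sou\v{c}ek, and Sou\v{c}ek \cite{FNSS}, which rests on Borsuk's theorem and an a priori bound.
\item[2.] \textit{Resonance}, that is, $ES(p;\alpha)\ne\{0\}$. Bobkov and Tanaka \cite[Theorem~2.1]{BT} proved that a solution still exists if $\|\nabla u\|_q^q-\beta\|u\|_q^q$ is negative for all $u\in ES(p;\alpha)\setminus\{0\}$, or positive for all such $u$.
\end{itemize}

The proof in \cite{BT}, which is the only earlier proof of the resonant case known to us, is close to the approach of Dr\'abek and Robinson \cite{DR} to Landesman--Lazer problems for the $p$-Laplacian; see also Perera \cite{P}. It locates $\alpha$ relative to a sequence of variational eigenvalues and then treats three cases. If $\alpha$ is not in the sequence, minimization or a linking argument applies. If it is, then $\alpha$ is approximated from the right or from the left, according to the assumed sign, and the corresponding minimax levels are bounded from below or from above. The upper bound requires a further gluing construction.

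Our purpose is to replace this scheme by one elementary argument. We follow a descending flow of the energy, but allow the trajectory to jump from $u$ to $-u$ a fixed number of times. The Borsuk--Ulam theorem selects the jumps so that the trajectory ends in a subspace on which the even part of the energy is bounded from below. Since a jump costs only $O(\|\nabla u\|_p)$ of energy, such trajectories turn out to stay in a fixed ball, however long they run. This forces the existence of a critical point.

Several ingredients are borrowed. The parametrization of signed partitions of an interval by a sphere comes from Pinkus's proof \cite{Pinkus} of the Hobby--Rice theorem \cite{HR}. Weighing the odd part of a functional against its energy is the basic idea of the perturbation-from-symmetry method \cite{BB,Rab,Struwe}. The normalization argument in Lemma~\ref{lem:A2} below is that of \cite[Lemma~3.3]{BT}, and we reproduce it in full. We have not found the construction of Section~\ref{sec:abstract}, or the resulting Theorem~\ref{thm:abstract}, in the literature.

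Besides basic facts on Sobolev spaces and ordinary differential equations, we use only the following two classical results.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{BU} \textit{The Borsuk--Ulam theorem} \cite{Borsuk}. Every continuous odd map from the unit sphere $S^m\subset\R^{m+1}$ to $\R^m$ has a zero.
\item\label{PG} \textit{Palais's pseudo-gradient lemma} (see \cite[Lemma~2.2]{Willem}). If $X$ is a Banach space and $E\in C^1(X,\R)$ has no critical points, then there is a locally Lipschitz map $g\colon X\to X$ such that $\|g(u)\|\le2\|E'(u)\|_*$ and $\langle E'(u),g(u)\rangle\ge\|E'(u)\|_*^2$ for all $u\in X$.
\end{enumerate}
Here and below, $\|\cdot\|_*$ is the dual norm and $\langle\cdot,\cdot\rangle$ is the duality pairing.

\section{Main results}\label{sec:main}

Keeping the notation of \cite{BT}, we put
$$
H_\alpha(u):=\|\nabla u\|_p^p-\alpha\|u\|_p^p,
\qquad
G_\beta(u):=\|\nabla u\|_q^q-\beta\|u\|_q^q.
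$$

\subsection{Existence}

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\in\R$ satisfy
\begin{equation}\label{eq:G}
G_\beta(u)\ne0\quad\text{for all } u\in ES(p;\alpha)\setminus\{0\}.
\end{equation}
Then \eqref{eq:D} is solvable for every $f\in W^{-1,p'}(\Omega)$.
\end{theorem}

Each of the two assumptions of \cite[Theorem~2.1]{BT}, namely $G_\beta<0$ or $G_\beta>0$ on $ES(p;\alpha)\setminus\{0\}$, implies \eqref{eq:G}. Hence Theorem~\ref{thm:main} contains that result in full, including the nonresonant case, in which \eqref{eq:G} is vacuous.

\begin{remark}
Condition \eqref{eq:G} says that $\beta$ lies outside the set
$$
Q(\alpha):=\left\{\frac{\|\nabla u\|_q^q}{\|u\|_q^q}:~u\in ES(p;\alpha)\setminus\{0\}\right\}.
$$
In \cite[Theorem~2.2]{BT}, solvability is stated for $\beta<\inf Q(\alpha)$ and for $\beta>\sup Q(\alpha)$. Theorem~\ref{thm:main} also covers the gaps of $Q(\alpha)$, should there be any. Condition \eqref{eq:G} itself already appears in \cite[Lemma~3.3]{BT}, where it gives the Palais--Smale condition, and in the multiplicity results of \cite{BT2} for $f=0$. We do not consider the degenerate case $\beta\in Q(\alpha)$. For results on it at the first eigenvalue, see \cite[Theorem~2.3]{BT} and the recent preprint \cite{B}.
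\end{remark}

\subsection{Even functionals}

Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:abstract}
Let $X$ be a real Banach space, and let $I\in C^1(X,\R)$ be even, with $I(0)=0$. Assume that
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $I$ is bounded from below on the kernel of some bounded linear map $L\colon X\to\R^m$, $m\ge1$;
\item\label{A2} for every $M>0$, the set
$$
B_M:=\{u\in X:~\|I'(u)\|_*\le M \text{ and } |I(u)|\le M\|u\|\}
$$
is bounded.
\end{enumerate}
Then for every $f\in X^*$ there is a bounded sequence $\{u_n\}\subset X$ such that $I'(u_n)\to f$ in $X^*$.
\end{theorem}

\begin{remark}
The usual degree argument for the odd map $I'$ requires a bound on all solutions of $I'(u)=\tau f$, $\tau\in[0,1]$. Assumption \ref{A2} bounds only those solutions whose energy grows at most linearly. The role of the flow is to supply this control of the energy.
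\end{remark}

Section~\ref{sec:abstract} contains the proof of Theorem~\ref{thm:abstract}. In Section~\ref{sec:pde}, we check its assumptions for \eqref{eq:D} and obtain Theorem~\ref{thm:main}.

\section{Proofs. Even functionals}\label{sec:abstract}

Throughout this section, $X$ and $I$ are as in Theorem~\ref{thm:abstract}, $f\in X^*$ is fixed, and
$$
E(u):=I(u)-\langle f,u\rangle.
$$
We first construct the trajectories with jumps.

\begin{lemma}\label{lem:path}
Suppose that $E$ has no critical points. Then there is $C>0$ with the following property. For every $T>0$ there is a piecewise continuous map $w\colon[0,T]\to X$ such that $w(0)=0$, the function $s\mapsto\|w(s)\|$ is $1$-Lipschitz, and
\begin{equation}\label{eq:path}
\sup_{s\in[0,T]}|I(w(s))|\le C(1+R),
\qquad
\int_0^T\|E'(w(s))\|_*\,ds\le C(1+R),
\end{equation}
where $R:=\max_{s\in[0,T]}\|w(s)\|$.
\end{lemma}

\begin{proof}
Take $g$ from \ref{PG}. It has no zeros, so $V:=g/\|g\|$ is locally Lipschitz, and
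$$
\|V(u)\|=1,\qquad \langle E'(u),V(u)\rangle\ge\tfrac12\|E'(u)\|_*\quad\text{for all } u\in X.
$$
Being bounded, the field $-V$ generates a continuous flow $\eta(s,u)$ defined for all $s\ge0$ and $u\in X$. Set
$$
\phi_t(u):=
\begin{cases}
\eta(t,u) & \text{if } t\ge0,\\
-\eta(-t,-u) & \text{if } t\le0.
\end{cases}
$$
Both formulas give $u$ at $t=0$, so $\phi_t(u)$ is continuous in $(t,u)$. Moreover, $\phi_{-t}(-u)=-\phi_t(u)$. Therefore, the map
$$
h\colon\R^{m+1}\to X,\qquad h(t_0,\dots,t_m):=\phi_{t_m}\circ\dots\circ\phi_{t_0}(0),
$$
is continuous and odd. Applying \ref{BU} to the map $y\mapsto Lh\big(Ty/\sum_i|y_i|\big)$ on $S^m$, we find $t\in\R^{m+1}$ such that
$$
|t_0|+\dots+|t_m|=T\quad\text{and}\quad h(t)\in\ker L.
$$

We now join the $m+1$ flow lines used in the definition of $h(t)$. Put $x_0:=0$, $s_0:=0$, and, for $i=0,\dots,m$,
$$
x_{i+1}:=\phi_{t_i}(x_i),\qquad s_{i+1}:=s_i+|t_i|.
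$$
Choose $\sigma_i\in\{-1,1\}$ with $t_i=\sigma_i|t_i|$, and define
$$
w(s):=\eta(s-s_i,\sigma_ix_i)\quad\text{for } s\in[s_i,s_{i+1}),
\qquad w(T):=x_{m+1}=h(t).
$$
On each nonempty interval $[s_i,s_{i+1})$, the curve $w$ solves $\dot w=-V(w)$, starts at $\sigma_ix_i$, and tends to $\sigma_ix_{i+1}$. If the interval is empty, then $x_{i+1}=x_i$. Thus, $w(0)=0$, and the only possible discontinuities of $w$ are changes of sign. Since the norm and $I$ are even, $\|w\|$ is $1$-Lipschitz and $I(w)$ is continuous on $[0,T]$.

On each interval $(s_i,s_{i+1})$ we have
$$
\frac{d}{ds}I(w)
=\langle E'(w),\dot w\rangle+\langle f,\dot w\rangle
\le-\frac12\|E'(w)\|_*+\frac{d}{ds}\langle f,w\rangle,
$$
and any two values of $\langle f,w\rangle$ differ by at most $2\|f\|_*R$. There are at most $m+1$ such intervals. Integrating and summing, we obtain, with $K:=2(m+1)\|f\|_*$,
\begin{equation}\label{eq:energy}
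I(w(b))+\frac12\int_a^b\|E'(w(s))\|_*\,ds\le I(w(a))+KR
\quad\text{whenever } 0\le a\le b\le T.
\end{equation}
Finally, $I(w(0))=0$ and $I(w(T))\ge-c$, where $c:=-\inf_{\ker L}I\in[0,+\infty)$ by \ref{A1}. Taking $(a,b)=(0,s)$, $(s,T)$, and $(0,T)$ in \eqref{eq:energy}, we get
$$
-c-KR\le I(w(s))\le KR,
\qquad
\int_0^T\|E'(w(s))\|_*\,ds\le2(c+KR).
$$
This is \eqref{eq:path} with $C:=2c+2K+1$, which does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
If $E$ has a critical point, a constant sequence has the required property. Otherwise, let $T>0$, and take $C$, $w$, and $R$ from Lemma~\ref{lem:path}.

We claim that $R$ is bounded independently of $T$. We may assume that $R\ge1$. The function $\|w\|$ is $1$-Lipschitz and passes from $0$ to $R$, so $\|w\|\ge R/2$ on some subinterval of $[0,T]$ of length $R/2$. By \eqref{eq:path}, the mean value of $\|E'(w)\|_*$ over this subinterval is at most $2C(1+R)/R\le4C$. Hence there is a point $u=w(s)$ such that
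$$
\|u\|\ge R/2,\qquad \|I'(u)\|_*\le4C+\|f\|_*,\qquad |I(u)|\le2CR\le4C\|u\|.
$$
In particular, $u\in B_M$ with $M:=4C+\|f\|_*$. By \ref{A2}, we conclude that $R\le R_0$ for some $R_0$ independent of $T$, as claimed.

Now take $T=n\in\mathbb{N}$. The integral bound in \eqref{eq:path} yields a point $u_n$ on the corresponding curve such that
$$
\|u_n\|\le R_0\quad\text{and}\quad\|I'(u_n)-f\|_*\le\frac{C(1+R_0)}{n}.
$$
This proves the theorem.
\end{proof}

\section{Proofs. Existence}\label{sec:pde}

From now on, $X=\W$ and
$$
I(u):=\frac1pH_\alpha(u)+\frac1qG_\beta(u).
$$
The functionals $H_\alpha$ and $G_\beta$ are even, of class $C^1$ on $\W$, and homogeneous of degrees $p$ and $q$, respectively. The problem \eqref{eq:D} reads $I'(u)=f$, and $ES(p;\alpha)$ is the set of zeros of $H_\alpha'$. We need three lemmas, the first of which is the standard $(S_+)$-property.

\begin{lemma}\label{lem:compact}
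Let $\{v_n\}\subset\W$ be bounded, and let $\{c_n\}\subset[0,1]$. If $\frac1pH_\alpha'(v_n)+\frac{c_n}{q}G_\beta'(v_n)$ converges in $W^{-1,p'}(\Omega)$, then a subsequence of $\{v_n\}$ converges strongly in $\W$.
\end{lemma}

\begin{proof}
Along a subsequence, $v_n\to v$ weakly in $\W$ and strongly in $L^p(\Omega)$ and $L^q(\Omega)$. We test the given convergent sequence with $v_n-v$. The terms without gradients tend to zero by H\"older's inequality, and hence
$$
\intO\left(|\nabla v_n|^{p-2}\nabla v_n+c_n|\nabla v_n|^{q-2}\nabla v_n\right)\cdot\nabla(v_n-v)\,dx\to0.
$$
By convexity, $|\xi|^{r-2}\xi\cdot(\xi-\zeta)\ge\frac1r(|\xi|^r-|\zeta|^r)$ for $\xi,\zeta\in\R^N$ and $r>1$. Thus,
$$
\frac1p\left(\|\nabla v_n\|_p^p-\|\nabla v\|_p^p\right)
+\frac{c_n}{q}\left(\|\nabla v_n\|_q^q-\|\nabla v\|_q^q\right)\le o(1).
$$
The second summand has a nonnegative lower limit by weak lower semicontinuity. Therefore, $\limsup_{n}\|\nabla v_n\|_p\le\|\nabla v\|_p$, and the uniform convexity of $\W$ gives $v_n\to v$ strongly.
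\end{proof}

\begin{lemma}\label{lem:A1}
For all $\alpha,\beta\in\R$, the functional $I$ satisfies \ref{A1}.
\end{lemma}

\begin{proof}
The set $Z:=\{u\in\W:\|u\|_p=1,\ H_\alpha(u)\le1\}$ is bounded in $\W$. Its closure in $L^p(\Omega)$ is therefore compact, and it does not contain zero. The open sets $\{\ell\ne0\}$, where $\ell\in L^p(\Omega)^*$, cover this closure. Passing to a finite subcover, we obtain a bounded linear map $L=(\ell_1,\dots,\ell_m)\colon\W\to\R^m$ with no zeros in $Z$. (If $Z$ is empty, take $m=1$ and $L=0$.)

If $u\in\ker L\setminus\{0\}$, then $u/\|u\|_p\notin Z$, that is, $H_\alpha(u)>\|u\|_p^p$. By H\"older's inequality,
$$
I(u)\ge\frac1p\|u\|_p^p-\frac{|\beta|}{q}\,|\Omega|^{\frac{p-q}{p}}\|u\|_p^q
\quad\text{for all } u\in\ker L,
$$
and the right-hand side is bounded from below because $p>q$.
\end{proof}

\begin{lemma}\label{lem:A2}
If \eqref{eq:G} holds, then $I$ satisfies \ref{A2}.
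\end{lemma}

\begin{proof}
If not, there are $M>0$ and $\{u_n\}\subset B_M$ with $1\le\rho_n:=\|\nabla u_n\|_p\to+\infty$. The functions $v_n:=u_n/\rho_n$ satisfy
$$
\frac1pH_\alpha'(v_n)+\frac{\rho_n^{q-p}}{q}G_\beta'(v_n)=\rho_n^{1-p}I'(u_n)\to0.
$$
By Lemma~\ref{lem:compact}, a subsequence of $\{v_n\}$ converges strongly to some $v$. Then $\|\nabla v\|_p=1$ and $H_\alpha'(v)=0$, so $v\in ES(p;\alpha)\setminus\{0\}$. On the other hand, the homogeneity of $H_\alpha$ and $G_\beta$ gives
$$
\left(\frac pq-1\right)|G_\beta(v_n)|
=\rho_n^{-q}\,\big|pI(u_n)-\langle I'(u_n),u_n\rangle\big|
\le(p+1)M\rho_n^{1-q}\to0,
$$
since $q>1$. Hence $G_\beta(v)=0$, contrary to \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in W^{-1,p'}(\Omega)$. By Lemmas~\ref{lem:A1} and~\ref{lem:A2}, Theorem~\ref{thm:abstract} provides a bounded sequence $\{u_n\}\subset\W$ with $I'(u_n)\to f$. By Lemma~\ref{lem:compact} with $c_n=1$, a subsequence converges strongly to some $u\in\W$. Since $I'$ is continuous, $I'(u)=f$, and so $u$ solves \eqref{eq:D}.
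\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BB}
Bahri, A., \& Berestycki, H. (1981). A perturbation method in critical point theory and applications. Transactions of the American Mathematical Society, 267(1), 1--32.

\bibitem{B}
Bobkov, V. (2026). On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms. arXiv:2609.25768.

\bibitem{BT}
Bobkov, V., \& Tanaka, M. (2019). On the Fredholm-type theorems and sign properties of solutions for $(p,q)$-Laplace equations with two parameters. Annali di Matematica Pura ed Applicata, 198, 1651--1673. Statement numbers refer to arXiv:1807.07727.

\bibitem{BT2}
Bobkov, V., \& Tanaka, M. (2024). Abstract multiplicity results for $(p,q)$-Laplace equations with two parameters. Rendiconti del Circolo Matematico di Palermo, Series 2. arXiv:2308.16581.

\bibitem{Borsuk}
Borsuk, K. (1933). Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. Fundamenta Mathematicae, 20, 177--190.

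\bibitem{DR}
Dr\'abek, P., \& Robinson, S.~B. (1999). Resonance problems for the $p$-Laplacian. Journal of Functional Analysis, 169(1), 189--200.

\bibitem{FNSS}
Fu\v{c}\'ik, S., Ne\v{c}as, J., Sou\v{c}ek, J., \& Sou\v{c}ek, V. (1973). Spectral Analysis of Nonlinear Operators. Lecture Notes in Mathematics, 346. Springer.

\bibitem{HR}
Hobby, C.~R., \& Rice, J.~R. (1965). A moment problem in $L_1$ approximation. Proceedings of the American Mathematical Society, 16(4), 665--670.

\bibitem{P}
Perera, K. (2002). One-sided resonance for quasilinear problems with asymmetric nonlinearities. Abstract and Applied Analysis, 7(1), 53--60.

\bibitem{Pinkus}
Pinkus, A. (1976). A simple proof of the Hobby--Rice theorem. Proceedings of the American Mathematical Society, 60, 82--84.

\bibitem{Rab}
Rabinowitz, P.~H. (1982). Multiple critical points of perturbed symmetric functionals. Transactions of the American Mathematical Society, 272(2), 753--769.

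\bibitem{Struwe}
Struwe, M. (1980). Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems. Manuscripta Mathematica, 32, 335--364.

\bibitem{Willem}
Willem, M. (1996). Minimax Theorems. Birkh\"auser.

\end{thebibliography}
\end{document}
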